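\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\sMod}{\operatorname{\underline{Mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\cx}{\operatorname{cx}}

\begin{document}
\title[Retractions along cycles]{Retractions along cycles and singularity categories of monomial algebras}
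\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 18G80, 16E05}
\keywords{retractions, monomial algebras, Nakayama algebras, singularity categories, complexity}

\begin{abstract}
Chen and Ye proved that a Nakayama algebra retracts to a self-injective Nakayama algebra with the same singularity category. We extend this to all monomial algebras. The singularity category of a monomial algebra is the stable module category of a dense ring of endomorphisms of a projective module over a self-injective Nakayama algebra. We determine its morphisms and its thick subcategories.

Every layer of its filtration by complexity is the stable category of a finite dimensional self-injective Nakayama algebra. In particular, a monomial algebra is singularly equivalent to a self-injective Nakayama algebra exactly when its singularity category is Hom-finite, and the equivalence is then induced by a homomorphism of algebras.
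\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra. Its singularity category $\Dsg(A)$ is the quotient of the bounded derived category by the perfect complexes \cite{Buc}. If $A$ is self-injective, this is the stable module category. For a connected Nakayama algebra $A$, Chen and Ye construct a sequence of retractions from $A$ to a self-injective Nakayama algebra $A'$, and show that the composite $A\to A'$ induces a triangle equivalence between $\Dsg(A)$ and the stable category of $A'$; see \cite[Theorem 3.8 and Corollary 3.11]{CY}. Another model is given in \cite{She}, and higher Nakayama algebras are treated in \cite{Xin}.

A Nakayama algebra given by a quiver is monomial, and one may ask what survives for monomial algebras in general. Two further cases are understood. The first is that of quadratic relations. Such an algebra is singularly equivalent to one with radical square zero \cite{Ch18}, whose singularity category is described by a Leavitt path algebra and for which Hom-finiteness is characterized \cite{Ch11,Smi}; see also \cite{Kal,ChX}. The second is the Gorenstein case. Extending \cite{Rin,CSZ,LZ}, Honma and Usui \cite{HU} show that the stable category of Gorenstein projective modules over a monomial algebra is the stable category of a self-injective Nakayama algebra. This is all of $\Dsg(A)$ only when $A$ is Gorenstein. For an arbitrary artinian ring, Chen and Wang \cite{CW} realize the singularity category as the stable module category of a coherent ring, which is usually not noetherian.

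We treat all monomial algebras $A$. To each primitive cycle $c$ in the quiver we attach a self-injective Nakayama algebra $B_c$ and an $A$-$B_c$-bimodule $T_c$, which is projective on both sides. Finitely many cycles give an algebra $B$ and a bimodule $T$ such that $-\otimes_AT$ is faithful on $\Dsg(A)$. Moreover, the map $A\to\End_B(T)$ factors through a dense subalgebra $\widehat A$, and $A\to\widehat A$ induces a triangle equivalence $\Dsg(A)\simeq\smod\widehat A$; see Theorems \ref{thm:density} and \ref{thm:ring}. For a Nakayama algebra of infinite global dimension, $\widehat A$ is the algebra $A'$ above.

We then determine how much of $\Dsg(A)$ can be described by finite dimensional Nakayama algebras. We classify the thick subcategories in Proposition \ref{prop:thick}. For every $i\geq1$, the objects of complexity at most $i$, modulo those of smaller complexity, form the stable category of a self-injective Nakayama algebra; see Theorem \ref{thm:layers}. A homomorphism $A\to A'$ to a self-injective Nakayama algebra inducing a singular equivalence exists if and only if the evident necessary condition holds, namely that $\Dsg(A)$ is Hom-finite; see Theorem \ref{thm:finite}. When Betti numbers grow exponentially, even the truncated path algebras do not suffice as layers; see Proposition \ref{prop:counter}.

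The idea of studying a monomial algebra through Nakayama algebras attached to its cycles goes back to Igusa and Zacharia \cite{IZ}. We also use the regular elements of Gustafson \cite{Gus}. The Frobenius structure on $\widehat A$-modules is obtained by the method of \cite{CW}, applied to a different bimodule; the new point is that the resulting ring is dense in $\End_B(T)$.

In what follows, $k$ is any field, $Q$ is a finite quiver, $H=kQ$, and $A=H/I$ for an admissible ideal $I$ generated by paths. Thus we do not cover those artin Nakayama algebras of \cite{CY} that are not given by quivers. Paths are composed from left to right, and a path $p$ has source $s(p)$, target $t(p)$ and length $|p|$. Modules are right modules. We write $\md$ for finitely presented modules and $\operatorname{Mod}$ for all modules, and underline the stable categories. Functors are $k$-linear, and $\D=\Dsg(A)$.

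\section{Retractions along cycles}

This section computes the morphisms of $\D$ in terms of infinite paths. We then construct the bimodules $T_c$ and prove the two theorems that compare $\D$ with the stable categories of the algebras $B_c$.

\subsection{Self-injective Nakayama algebras}
For $n,m\geq1$, let $O_n$ be the path algebra of the quiver with vertex set $\Z/n$ and arrows $\gamma\to\gamma+1$. Let $\mathfrak m$ be its arrow ideal, and put $B(n,m)=O_n/\mathfrak m^m$. By a \emph{self-injective Nakayama algebra} we mean an algebra Morita equivalent to a finite, possibly empty, product of such algebras.

For integers $\alpha\leq\alpha'\leq\alpha+m$, let $[\alpha,\alpha')$ be the uniserial $B(n,m)$-module with basis $b_\gamma$, $\alpha\leq\gamma<\alpha'$. Here $b_\gamma$ lies at the vertex $\gamma$ and is sent to $b_{\gamma+1}$ by the arrow starting there, with $b_\gamma=0$ for $\gamma\geq\alpha'$. We identify $[\alpha,\alpha')$ with $[\alpha+n,\alpha'+n)$. Every $B(n,m)$-module is a direct sum of these modules. The module $[\alpha,\alpha')$ is stably nonzero exactly when $\alpha<\alpha'<\alpha+m$, and then $\Omega[\alpha,\alpha')=[\alpha',\alpha+m)$.

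If $\beta\leq\alpha$ and $\beta'\leq\alpha'$, then $b_\gamma\mapsto b_\gamma$ defines a \emph{canonical map} $[\alpha,\alpha')\to[\beta,\beta')$. It is stably nonzero if and only if
\begin{equation}\label{eq:cross}
\beta\leq\alpha<\beta'\leq\alpha'<\beta+m.
\end{equation}
As $(\beta,\beta')$ runs through its translates by $n\Z$, the canonical maps satisfying (\ref{eq:cross}) form a basis of the stable Hom space. The syzygy of a canonical map is canonical.

\subsection{Syzygies}
Write a finitely generated $A$-module as $M=L_0/L_1$, where $L_0\supseteq L_1\supseteq L_0I$ are finitely generated projective $H$-modules. Put $L_{j+2}=L_jI$ and $M_j=L_j/L_{j+1}$. In the exact sequences
\begin{equation}\label{eq:gru}
0\longrightarrow M_{j+1}\longrightarrow L_j/L_{j+2}\longrightarrow M_j\longrightarrow0
\end{equation}
the middle terms are projective $A$-modules; compare \cite{Gru}. So $M_j$ is stably isomorphic to $\Omega^jM$. Let $N=K_0/K_1$ be a second module, and set
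\begin{align*}
Z_j&=\{f\in\Hom_H(L_j,K_j)\mid f(L_{j+1})\subseteq K_{j+1}\},\\
Z_j'&=\{f\in Z_j\mid f(L_j)\subseteq K_{j+1}\},\qquad
Z_j''=\{f\in Z_j\mid f(L_{j+1})\subseteq K_{j+2}\}.
\end{align*}
Then $\Hom_A(M_j,N_j)=Z_j/Z_j'$, and $Z_j''$ gives the maps that factor through $K_j/K_{j+2}$. The syzygy functor is induced by restriction from $L_j$ to $L_{j+1}$, which sends $Z'_j$ into $Z''_{j+1}$ and $Z''_j$ into $Z'_{j+1}$. The category $\D$ is obtained from $\smod A$ by inverting $\Omega$; see \cite{KV} and \cite[Corollary 3.9]{Bel}. Hence every object is a shift of a module, and
\begin{equation}\label{eq:colim}
\D(M,N)=\operatorname{colim}_j\sHom_A(M_j,N_j)=\operatorname{colim}_j Z_j/(Z_j'+Z_j'').
\end{equation}

A \emph{lattice} is a right ideal $L$ of $H$ generated by finitely many paths. Its \emph{generators} are the paths $u\in L$ with no proper prefix in $L$, so that $L=\bigoplus_u uH$. The right ideal $LI$ is again a lattice. For a generator $u$ of $L$ and a path $r$ starting at $t(u)$, we have $ur\in LI$ if and only if $r\in I$. We call $M$ a \emph{monomial module} if $L_0=eH$ for a trivial path $e$ and $L_1$ is a lattice. Simple modules are monomial, and so is $pA$ for each path $p\notin I$, with $e=e_{t(p)}$.

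The \emph{syzygy quiver} $\Sigma$ has the nontrivial paths outside $I$ as its vertices. There is an arrow $p\to q$ if $t(p)=s(q)$, $pq\in I$, and $pq'\notin I$ for all proper prefixes $q'$ of $q$. Oriented paths in $\Sigma$ will be called \emph{walks}. We have $\Omega(pA)=\bigoplus_{p\to q}qA$, and therefore
\begin{equation}\label{eq:walks}
pA\simeq\bigoplus_{p\to p_1\to\cdots\to p_j}p_jA[j]\qquad\text{in }\D.
\end{equation}
By \cite[Theorem I]{ZH}, every second syzygy over $A$ is a direct sum of modules $pA$. Consequently, any finitely many objects of $\D$ become finite direct sums of such modules after a common shift.

For an infinite path $x=a_1a_2\cdots$ in $Q$, write $x[i,i']=a_{i+1}\cdots a_{i'}$ and $x[i,\infty)=a_{i+1}a_{i+2}\cdots$. The function
$$\theta_x(i)=\min\{i'\mid x[i,i']\in I\}$$
is non-decreasing, and $\theta_x(i)>i$. Suppose that $M$ is monomial and that $x$ starts at $e$. Let $\mu_j(x)$ be the length of the generator of $L_j$ that is a prefix of $x$. Then $\mu_j\leq\mu_{j+1}$ and $\mu_{j+2}=\theta_x(\mu_j)$. Put
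$$X(M)=\{x\mid\mu_0(x)<\mu_1(x)<\mu_2(x)<\cdots\}.$$
It is enough to require these inequalities for large $j$, since $\mu_j=\mu_{j+1}$ implies $\mu_{j+2}=\mu_{j+3}$. The rule $p_j=x[\mu_{j-1},\mu_j]$ identifies $X(pA)$ with the set of infinite walks $p\to p_1\to p_2\to\cdots$.

A nontrivial oriented cycle in $Q$ is \emph{primitive} if it is not a proper power. We choose one primitive cycle $c$ in each rotation class, and denote by $X_c$ the set of infinite paths with tail $ccc\cdots$. These sets partition the ultimately periodic paths.

\subsection{Morphisms}
Let $M$ and $N$ be monomial modules, with functions $\mu_j$ and $\nu_j$ respectively. An \emph{overlap} is a triple $(x,d,y)\in X(M)\times\Z\times X(N)$ such that $x[i,\infty)=y[i+d,\infty)$ for large $i$, and
$$\nu_j(y)\leq\mu_j(x)+d<\nu_{j+1}(y)\qquad\text{for large }j.$$
These inequalities already force $x\in X(M)$ and $y\in X(N)$.

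The space $\Hom_H(L_j,K_j)$ has a basis $f_{u,v}$, where $u$ is a generator of $L_j$ and $v\in K_j$ is a path with $t(v)=t(u)$. The map $f_{u,v}$ sends $u$ to $v$ and kills the other generators. Since lattices are spanned by paths, each of $Z_j$, $Z_j'$ and $Z_j''$ is spanned by a subset of this basis. We call $(u,v)$ a \emph{pair of level $j$} if $f_{u,v}\in Z_j$, and call it \emph{null} if $f_{u,v}\in Z_j'\cup Z''_j$. Its \emph{cylinder} $W_{u,v}$ is the set of overlaps of the form $(uz,|v|-|u|,vz)$.

The next result is modelled on the groupoid description of Leavitt path algebras; compare \cite{Ste}, and the overlaps of perfect paths in \cite{CSZ}.

\begin{prop}\label{prop:hom}
For monomial modules $M$ and $N$, the following hold.
\begin{enumerate}
\item Sending $f_{u,v}$ to the characteristic function of $W_{u,v}$ identifies $\D(M,N)$ with the span of these functions. Composition is given on overlaps by
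$$(gf)(x,d,x')=\sum_{y,d'}g(y,d-d',x')f(x,d',y).$$
\item Every overlap lies in a cylinder of level $j$ for all large $j$.
\item There is a finite set $\mathcal C$ of primitive cycles, depending only on $A$, such that every nonempty cylinder contains an overlap $(x,d,y)$ with $x,y\in X_c$ for some $c\in\mathcal C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(u,v)$ be a pair of level $j$, and let $(x,d,y)=(uz,|v|-|u|,vz)$ for an infinite path $z$. We have $\nu_i\leq\mu_i+d$ for $i=j,j+1$. The same then holds for all $i\geq j$, since $\theta_y$ is non-decreasing and $\theta_y(\mu_i+d)=\mu_{i+2}+d$. Likewise, an inequality $\nu_{i+1}\leq\mu_i+d$ passes from $i$ to $i+2$. So the triple is an overlap if and only if
\begin{equation}\label{eq:test}
\mu_i(x)+d<\nu_{i+1}(y)\qquad\text{for all }i\geq j.
\end{equation}
In particular, null pairs have empty cylinders.

For (1), note that $f_{u,v}$ restricts to $\sum f_{ur,vr}$, where $ur$ runs through the generators of $L_{j+1}$ with prefix $u$. We call these pairs $(ur,vr)$ the successors of $(u,v)$. Their cylinders partition $W_{u,v}$, so the assignment is well defined on (\ref{eq:colim}).

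Distinct pairs of one level have disjoint cylinders. For injectivity, it thus suffices to show that $W_{u,v}\neq\emptyset$ if $f_{u,v}\neq0$ in $\D$. In this case $(u,v)$ has non-null descendants at every level. Successors of null pairs are null, so K\"onig's lemma yields an infinite chain of non-null successors $(ur_i,vr_i)$, $i\geq j$. The paths $r_i$ are prefixes of an infinite path $z$, and the conditions $vr_i\notin K_{i+1}$ are precisely (\ref{eq:test}).

For two pairs of the same level, the composite $f_{v',w}f_{u,v}$ is $f_{u,wr}$ if $v=v'r$, and zero otherwise. If $(uz,|wr|-|u|,wrz)$ satisfies (\ref{eq:test}), then so do the two triples through $vz$, by the weak inequalities of the first paragraph. This gives the formula.

For (2), take $j$ large, and put $u=x[0,\mu_j]$ and $v=y[0,\mu_j+d]\in K_j$. Then $u=u'w$ and $v=v'w$, where $u'$ is a generator of $L_{j-1}$ and $v'\in K_{j-1}$. If $ur\in L_{j+1}=L_{j-1}I$, then $wr\in I$, whence $vr\in K_{j+1}$. So $(u,v)$ is a pair, and its cylinder contains the overlap.

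For (3), define the \emph{type} of a non-null pair of level $j$ to consist of the three sets
$$\{r\mid ur\in L_{j+1}\},\qquad\{r\mid vr\in K_{j+1}\},\qquad\{r\mid vr\in K_{j+2}\}$$
of paths starting at $t(u)$. Each contains all such paths lying in $I$. Hence there are only finitely many types, even when $M$, $N$ and $j$ vary. The type and $z$ determine $\mu_i(uz)-|u|$ and $\nu_{i+1}(vz)-|v|$ for $i=j,j+1$, and so for all $i\geq j$. By (\ref{eq:test}), the set $Y$ of those $z$ that give an overlap depends only on the type.

Suppose that $z\in Y$. Two descendants $(uw,vw)$ and $(uww',vww')$ along $z$, with $w'$ nontrivial, have the same type. Their common set $Y'$ is nonempty and satisfies $wY'\subseteq Y$ and $w'Y'\subseteq Y'$. Each inequality in (\ref{eq:test}) involves only a finite prefix, so $w'w'\cdots\in Y'$. Thus $Y$ contains an ultimately periodic path. Choose one for each type with $Y\neq\emptyset$, and let $\mathcal C$ consist of the corresponding cycles.
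\end{proof}

\subsection{The bimodule of a cycle}
Fix a primitive cycle $c$, and extend it to a two-sided infinite periodic path. As before we get a non-decreasing function $\theta_c\colon\Z\to\Z$, which commutes with translation by $|c|$. The sets $\theta_c^r(\Z)$ are unions of residue classes modulo $|c|$, so they are constant for large $r$. Following \cite{Gus}, we call the elements of the limit set \emph{regular}. They are permuted by $\theta_c$. List them in increasing order as $\lambda_\alpha$, $\alpha\in\Z$. There are positive integers $n=n_c$ and $m=m_c$ with
$$\lambda_\alpha+|c|=\lambda_{\alpha+n},\qquad\theta_c(\lambda_\alpha)=\lambda_{\alpha+m}.$$
We define $B_c=B(n_c,m_c)$.

A \emph{lift} of $x\in X_c$ is a couple $\xi=(x,\delta)$ such that $x[i,\infty)=c[i+\delta,\infty)$ for large $i$. Since $c$ is primitive, $x$ determines $\delta$ modulo $|c|$. Put $\sigma^i\xi=(x[i,\infty),\delta+i)$, and $u\xi=(ux,\delta-|u|)$ for a path $u$ with $t(u)=s(x)$. The \emph{height} $h(\xi)\in\Z$ is defined by $\delta+\theta_x^r(0)=\lambda_{h(\xi)+rm}$ for large $r$. Then
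\begin{equation}\label{eq:height}
\delta+\theta_x^r(i)=\lambda_{h(\sigma^i\xi)+rm}\qquad\text{for large }r.
\end{equation}
Hence $h(\sigma^i\xi)$ is non-decreasing and unbounded in $i$, and it equals $h(\xi)+m$ for $i=\theta_x(0)$. Also $h(x,\delta+|c|)=h(x,\delta)+n$.

Let $\widetilde T$ have as a basis the symbols $(\xi,\gamma)$, where $\xi$ is a lift and $\gamma\geq h(\xi)$, subject to the identification $((x,\delta),\gamma)=((x,\delta+|c|),\gamma+n)$. A path $u$ of $Q$ acts on the left by $u(\xi,\gamma)=(u\xi,\gamma)$, or by zero if $u\xi$ is undefined. On the right, $(\xi,\gamma)$ lies at the vertex $\gamma$ of $O_n$, and the arrow starting there sends it to $(\xi,\gamma+1)$. This makes $\widetilde T$ an $H$-$O_n$-bimodule. We define $T_c=\widetilde T/I\widetilde T$.

\begin{lem}\label{lem:bimodule}
The space $T_c$ is an $A$-$B_c$-bimodule, projective on each side. For a monomial module $M=eH/L_1$, put $\alpha_j(\xi)=h(\sigma^{\mu_j(x)}\xi)$. Then
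$$M_j\otimes_AT_c=\bigoplus_x\,[\alpha_j(\xi),\alpha_{j+1}(\xi)),$$
where $x\in X_c$ starts at $e$, and $\xi=(x,\delta)$ is any lift of $x$. Moreover, $\alpha_{j+2}=\alpha_j+m$ for all $j$, and
\begin{equation}\label{eq:regular}
\delta+\mu_j(x)=\lambda_{\alpha_j(\xi)}\qquad\text{for large }j.
\end{equation}
\end{lem}

\begin{proof}
As a right module, $\widetilde T=\bigoplus_{x\in X_c}e_{h(\xi)}O_n$ is projective. For $\gamma\in\Z$, the left module $\widetilde Te_\gamma$ has as a basis the lifts of height at most $\gamma$. Each of them is uniquely of the form $u\zeta$ with $h(\zeta)\leq\gamma<h(\sigma\zeta)$. So $\widetilde Te_\gamma\simeq\bigoplus_\zeta He_{s(\zeta)}$ is projective as well.

For a lattice $L$, the space $L\otimes_H\widetilde T=L\widetilde T$ is spanned by those $(\xi,\gamma)$ for which some $x[0,i]$ is a generator of $L$ and $\gamma\geq h(\sigma^i\xi)$. Taking $L=I$ gives $I\widetilde T=\widetilde T\mathfrak m^m$. Therefore $T_c=A\otimes_H\widetilde T=\widetilde T\otimes_{O_n}B_c$, which proves the first assertion. The second follows from $M_j\otimes_AT_c=L_j\widetilde T/L_{j+1}\widetilde T$, and the last from (\ref{eq:height}).
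\end{proof}

The functor $-\otimes_AT_c$ is exact and preserves projectives, so it induces a triangle functor $F_c\colon\D\to\sMod B_c$. We collect these into
$$F\colon\D\longrightarrow\cS=\prod_c\sMod B_c,$$
and write $\cS^f=\bigoplus_c\smod B_c$. Objects of $\cS^f$ are compact in $\cS$, and every object of $\cS$ is a direct sum of them.

Put $M_x=[\alpha_0(\xi),\alpha_1(\xi))$. By (\ref{eq:regular}), $M_x$ is stably nonzero exactly when $x\in X(M)$. Thus
\begin{equation}\label{eq:sum}
FM=\bigoplus M_x,\qquad x\in X(M)\text{ ultimately periodic}.
\end{equation}
By compactness, every indecomposable summand of $FM$ is isomorphic to some $M_x$. We use the same notation for finite direct sums of monomial modules.

\begin{lem}\label{lem:matrix}
Let $M,N$ be monomial, $x\in X(M)\cap X_c$ and $y\in X(N)\cap X_c$. The overlaps $(x,d,y)$ index the canonical basis of $\sHom(M_x,N_y)$. For $f\in\D(M,N)$, the corresponding coefficient of $F_cf$ is $f(x,d,y)$.
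\end{lem}

\begin{proof}
Fix a lift $\xi=(x,\delta)$. The integers $d$ with $x[i,\infty)=y[i+d,\infty)$ for large $i$ correspond to the lifts $(y,\delta-d)$. Let $\beta_j$ be the integers that Lemma \ref{lem:bimodule} attaches to $N$ and this lift. By (\ref{eq:regular}), the triple is an overlap if and only if $\beta_j\leq\alpha_j<\beta_{j+1}$ for large $j$, or equivalently for $j=0,1$. This is (\ref{eq:cross}).

For a pair $(u,v)$ of level $j$, the map $f_{u,v}\otimes\widetilde T$ sends $(u\zeta,\gamma)$ to $(v\zeta,\gamma)$. So the components of the induced map $M_j\otimes_A T_c\to N_j\otimes_A T_c$ are the canonical maps belonging to the triples $(uz,|v|-|u|,vz)$. Tensoring (\ref{eq:gru}) with $T_c$ gives the direct sum of the sequences
$$0\to[\alpha_{j+1},\alpha_{j+2})\to[\alpha_j,\alpha_{j+2})\to[\alpha_j,\alpha_{j+1})\to0.$$
Hence $\Omega^{-j}$ carries these components to the corresponding canonical maps $M_{uz}\to N_{vz}$.
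\end{proof}

\subsection{Density}
The functor $F$ need not be full. However, any finite part of a morphism can be prescribed.

\begin{thm}\label{thm:density}
Let $A$ be any monomial algebra.
\begin{enumerate}
\item There is a finite set $\mathcal C$ of primitive cycles such that $(F_c)_{c\in\mathcal C}$ is faithful.
\item Let $M$ and $N$ be finite direct sums of monomial modules. Split the sums (\ref{eq:sum}) as $FM=U\oplus U'$ and $FN=V\oplus V'$, where $U$ and $V$ are finite subsums. For each $\phi\colon U\to V$, there is $f\in\D(M,N)$ such that $Ff=\phi\oplus\phi'$ for some $\phi'\colon U'\to V'$.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts we may assume that $M$ and $N$ are monomial. By Proposition \ref{prop:hom}(1), a nonzero morphism is a nonzero constant on some nonempty cylinder. So (1) follows from Proposition \ref{prop:hom}(3) and Lemma \ref{lem:matrix}.

For (2), we may assume by linearity that $\phi$ is the basis element of an overlap $(x,d,y)$. Choose a cylinder $W_{u,v}$ containing it. If the level is large, then $x$ is the only index of $U$ with prefix $u$, and $y$ is the only index of $V$ with prefix $v$. An element of $W_{u,v}$ is determined by either of its two paths. Hence no other element involves an index of $U$ or of $V$, and $f=f_{u,v}$ has the required form.
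\end{proof}

Consider the functor $\Phi=-\otimes_AI/I^2$ on $\md A$. It is exact and preserves projectives, because $I$ is a projective $H$-module on both sides. We have $\Phi M_j=M_{j+2}$, and $\Phi$ acts on morphisms by restriction. In particular $\Phi^jA=I^j/I^{j+1}$, and we obtain a homomorphism of algebras
$$A\longrightarrow\widehat A=\operatorname{colim}_j\End_A(I^j/I^{j+1}).$$
As in Jacobson's theorem, a subalgebra of $\End_B(T)$ is \emph{dense} if, on any given finitely generated submodule, each endomorphism of $T$ agrees with one of its elements.

\begin{thm}\label{thm:ring}
Let $A$ be any monomial algebra.
\begin{enumerate}
\item There are a self-injective Nakayama algebra $B$ and an $A$-$B$-bimodule $T$, projective on each side, such that $A\to\End_B(T)$ extends to an isomorphism of $\widehat A$ onto a dense subalgebra, and $-\otimes_AT\colon\Dsg(A)\to\sMod B$ is faithful.
\item The algebra $\widehat A$ is right coherent and is flat as a left $A$-module, and $\md\widehat A$ is a Frobenius abelian category. The functor $-\otimes_A\widehat A$ induces a triangle equivalence
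$$\Dsg(A)\simeq\smod\widehat A.$$
\end{enumerate}
\end{thm}

\begin{proof}
For (1), consider the monomial algebra $A^+=H/I^2$. Over it, $A$ is a finite sum of monomial modules, with chain $L_j=I^j$. In (\ref{eq:colim}) we now have $Z_j/Z'_j=\End_A(I^j/I^{j+1})$, and both $Z'_j$ and $Z''_j$ restrict into $Z'_{j+1}$. Hence $\widehat A$ is the endomorphism algebra of $A$ in $\Dsg(A^+)$.

Passing from $A$ to $A^+$ replaces each $\theta$ by $\theta^2$. This changes neither the regular integers, nor the heights, nor $\widetilde T$, while $B_c$ becomes $B(n_c,2m_c)$. So the functor $F_c$ for $A^+$ sends $A$ to $T_c$, a direct sum of modules of length $m_c$. By (\ref{eq:cross}), stable and ordinary morphisms between such $B(n_c,2m_c)$-modules coincide. Choose $\mathcal C$ so that Theorem \ref{thm:density}(1) holds for both $A$ and $A^+$, and put $B=\prod_{\mathcal C}B_c$ and $T=\bigoplus_{\mathcal C}T_c$. We obtain an embedding $\widehat A\to\End_B(T)$, whose image is dense by Theorem \ref{thm:density}(2).

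For (2), we adapt the argument of \cite{CW}. Let $\mathcal A$ be the colimit of the sequence $\md A\to\md A\to\cdots$ of functors $\Phi$. Denote by $(M,j)$ the image of $M$ from the $j$-th term, so that $(M,j)=(\Phi M,j+1)$. The category $\mathcal A$ is abelian, and each of its short exact sequences comes from some term. Hence the objects $(P,j)$ with $P$ projective provide enough projectives.

The descending chain $\add\Phi^rA$ stabilizes. So, for large $r$, the object $(P,j)=(\Phi^rP,j+r)$ lies in $\add(\Phi^{j+r}A,j+r)=\add(A,0)$. Thus $(A,0)$ is a progenerator, with endomorphism algebra $\widehat A$. It follows that $\mathcal A\simeq\md\widehat A$, that $\widehat A$ is right coherent, and that the exact functor $M\mapsto(M,0)$ is $-\otimes_A\widehat A$.

In the stable category $\underline{\mathcal A}$, the morphisms from $(M,j)$ to $(N,j)$ form the colimit of the even terms of (\ref{eq:colim}). The syzygy functor maps this by restriction to the colimit of the odd terms, so it is fully faithful. It is also dense, since $(M,j)\simeq\Omega^2(M,j+1)$. Therefore every object is a summand of the sum of a syzygy and a projective, and so embeds in a projective.

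Now let $0\to P\to E\to E'\to0$ be exact in $\mathcal A$, with $P$ projective. Then $\Omega E\to\Omega E'$ is a stable isomorphism, and hence so is $E\to E'$. An epimorphism that is a stable isomorphism splits. So projectives are injective, and $\mathcal A$ is Frobenius.

Finally, $M\mapsto(M,0)$ induces a triangle functor $\D\to\underline{\mathcal A}$. Since syzygies are computed by restriction on both sides, its action on morphisms is the identification of (\ref{eq:colim}) with the colimit of its even terms. It is dense because $(M,j)\simeq(M,0)[2j]$.
\end{proof}

Suppose that $Q$ is an oriented cycle $c$ and that $A$ has infinite global dimension. Then $X_c$ is finite, so density gives $\widehat A=\End_{B_c}(T_c)$. The proof of Lemma \ref{lem:bimodule} identifies $T_c$ with $Ae$ and $B_c$ with $eAe$, where the idempotent $e$ belongs to the simple modules of infinite projective dimension. Up to the choice of sides, $A\to\widehat A$ is therefore the composite retraction of \cite[Theorem 3.8]{CY}.

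\section{Thick subcategories and Hom-finiteness}

We now use density to classify the thick subcategories of $\D$ and to identify the layers of the complexity filtration. This leads to the finite dimensional form of Theorem \ref{thm:ring}. The section ends with examples that mark the limits of these results.

\subsection{Thick subcategories}
We begin with two facts on Nakayama algebras. The first rests on the familiar relation between thick subcategories in type $A$ and noncrossing partitions; compare \cite{Koh}.

\begin{lem}\label{lem:sub}
Every thick subcategory $\U$ of $\smod B(n,m)$ is triangle equivalent to the stable category of a self-injective Nakayama algebra.
\end{lem}

\begin{proof}
For integers $\alpha,\beta$, write $\alpha\sim\beta$ if $[\alpha,\beta')\in\U$, where $\beta'\equiv\beta\pmod m$ and $\alpha\leq\beta'<\alpha+m$. Since $\U$ is closed under $\Omega^{\pm1}$, this relation is symmetric and depends only on residues modulo $m$. It is transitive, by the exact sequences $0\to[\beta,\gamma)\to[\alpha,\gamma)\to[\alpha,\beta)\to0$. Translation by $n$ permutes the equivalence classes.

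If $[\alpha,\alpha')$ and $[\beta,\beta')$ lie in $\U$ and satisfy (\ref{eq:cross}), the exact sequence
$$0\to[\alpha,\alpha')\to[\beta,\alpha')\oplus[\alpha,\beta')\to[\beta,\beta')\to0$$
shows that all four integers are equivalent. So $\U$ is the product, over the finitely many orbits of classes $E$, of the categories $\U_E=\add\{[\alpha,\alpha')\mid\alpha,\alpha'\in E\}$.

List $E$ in increasing order as $(\epsilon_j)_{j\in\Z}$, and let $n''$ be the least positive multiple of $n$ with $E+n''=E$. Define $n'$ and $m'$ by $\epsilon_{j+n'}=\epsilon_j+n''$ and $\epsilon_{j+m'}=\epsilon_j+m$. Then $\bigoplus_{j\in\Z/n'}[\epsilon_j,\epsilon_j+m)$ is a $B(n',m')$-$B(n,m)$-bimodule, with arrows acting on the left by canonical maps. The tensor functor sends $[j,j')$ to $[\epsilon_j,\epsilon_{j'})$. It preserves projectives, canonical maps and the syzygy sequence of each indecomposable module, so it is exact. By the previous paragraph it matches the canonical bases of the stable Hom spaces. Hence $\smod B(n',m')\simeq\U_E$.
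\end{proof}

For a thick subcategory $\T\subseteq\cS^f$, let $\Add\T\subseteq\cS$ consist of the direct sums of its objects. Put $\T^\perp=\{Y\in\cS\mid\cS(\T,Y)=0\}$.

\begin{lem}\label{lem:local}
The inclusion $\T^\perp\to\cS$ has a triangle left adjoint $\pi$, whose kernel is $\Add\T$. For $Y\in\cS^f$, the cone of $Y\to\pi Y$ lies in $\T$.
\end{lem}

\begin{proof}
Each $\smod B_c$ is Hom-finite with finitely many indecomposables. So every $Y\in\cS^f$ has a minimal right $\T$-approximation, and its cone lies in $\T^\perp$ by Wakamatsu's lemma. By compactness, $\T^\perp$ is closed under direct sums. Summing these triangles, every $Y\in\cS$ lies in a triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\Add\T$ and $Y''\in\T^\perp$. Put $\pi Y=Y''$.
\end{proof}

Let $U=[\alpha,\alpha')$ be indecomposable in $\smod B_c$. Put $\alpha_{2j}=\alpha+jm_c$ and $\alpha_{2j+1}=\alpha'+jm_c$ for $j\in\Z$. The paths $p_j=c[\lambda_{\alpha_{j-1}},\lambda_{\alpha_j}]$ form a periodic walk in $\Sigma$. Denote by $C(U)$ the strongly connected component containing it, and put $M(U)=p_0A$. Then $C(U[1])=C(U)$, and $U=M(U)_x$ for $x=p_1p_2\cdots$. Conversely, (\ref{eq:regular}) gives the following.
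\begin{itemize}
\item[$(*)$] If $(pA)_x\simeq U$, then the walk of $x$ eventually agrees with the walk of $U$.
\end{itemize}

Call a thick subcategory $\T\subseteq\cS^f$ \emph{closed} if, for indecomposables $U\in\T$ and $V\in\cS^f$, the existence of a walk from $C(U)$ to $C(V)$ implies $V\in\T$. For a thick subcategory $\N\subseteq\D$, let $\T(\N)\subseteq\cS^f$ be the additive closure of the indecomposable summands of the objects $FM$, $M\in\N$.

\begin{prop}\label{prop:thick}
The map $\N\mapsto\T(\N)$ is a bijection from the thick subcategories of $\D$ to the closed thick subcategories of $\cS^f$. Its inverse sends $\T$ to $\{M\mid FM\in\Add\T\}$. An indecomposable $U$ lies in $\T(\N)$ if and only if $M(U)\in\N$.
\end{prop}

\begin{proof}
By (\ref{eq:walks}), the set of vertices $p$ with $pA\in\N$ is closed under successors. If $U$ is a summand of $F(pA[r])$, then $p$ reaches $C(U)$ by $(*)$. This proves the last assertion. It also shows that $\T(\N)$ is stable under shifts and satisfies the condition for being closed.

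Let $\phi\colon\bigoplus U_i\to\bigoplus V_j$ be a morphism between sums of indecomposables in $\T(\N)$. Theorem \ref{thm:density}(2) gives $f\colon\bigoplus M(U_i)\to\bigoplus M(V_j)$ in $\N$ with $Ff=\phi\oplus\phi'$. The cone of $\phi$ is a summand of the image of the cone of $f$. Hence $\T(\N)$ is thick.

Suppose that $F(pA)\in\Add\T(\N)$. Let $q$ be a vertex on a closed walk that is reachable from $p$. Going to $q$ and then repeating the closed walk gives a summand $U$ of $F(pA)$ with $q\in C(U)$. Thus $qA\in\N$. Every sufficiently long walk from $p$ meets such a vertex, so $pA\in\N$ by (\ref{eq:walks}). This recovers $\N$ from $\T(\N)$.

Finally, let $\T$ be closed. The subcategory $\N=\{M\mid FM\in\Add\T\}$ is thick by Lemma \ref{lem:local}, and by $(*)$ it contains $M(U)$ for each indecomposable $U\in\T$. So $\T(\N)=\T$.
\end{proof}

\subsection{The complexity filtration}
The \emph{Betti numbers} of a bounded complex $M$ are the dimensions of $\Hom(M,(A/\operatorname{rad}A)[j])$ in the derived category. The \emph{complexity} $\cx M$ is the least integer $i\geq0$ for which they are $O(j^{i-1})$ as $j\to\infty$, or $\infty$ if there is none. The objects of complexity at most $i$ form a thick subcategory $\D_i$ of $\D$, and $\D_0=0$.

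The $j$-th Betti number of $pA$ counts the walks of length $j$ from $p$. Call a strongly connected component of $\Sigma$ \emph{recurrent} if it contains an arrow. We use the standard growth criterion for graphs \cite{Ufn}; compare \cite{How}. If $p$ reaches a recurrent component that is not an oriented cycle, the growth is exponential. Otherwise $\cx(pA)$ is the largest number of recurrent components met by a walk from $p$.

We note one consequence, for $i\geq1$.
\begin{itemize}
\item[$(**)$] If $\cx(pA)>i$, then the number of summands of complexity at least $i$ in (\ref{eq:walks}) is unbounded in $j$.
\end{itemize}
In the exponential case, use the walks that enter a non-cyclic recurrent component and stay there. Otherwise, take a walk meeting $i+1$ cycles. One may run around the first any number of times, and then pass to the second and stay there.

\begin{thm}\label{thm:layers}
Let $A$ be any monomial algebra.
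\begin{enumerate}
\item For each $i\geq1$, there are a self-injective Nakayama algebra $B^{(i)}$ and a triangle equivalence $\D_i/\D_{i-1}\simeq\smod B^{(i)}$.
\item If $0=\N_0\subseteq\N_1\subseteq\cdots$ are thick subcategories of $\D$ with Hom-finite quotients $\N_i/\N_{i-1}$, then $\N_i\subseteq\D_i$ for all $i$.
\end{enumerate}
Thus $\D$ has a finite filtration by thick subcategories whose quotients are stable categories of self-injective Nakayama algebras if and only if $\cx(A/\operatorname{rad}A)<\infty$. This complexity is then the least possible length.
\end{thm}

\begin{proof}
For (1), put $\T=\T(\D_i)$, $\T'=\T(\D_{i-1})$ and $\U=\T\cap\T'^\perp$. For an indecomposable $U\in\T$, the component $C(U)$ is an oriented cycle, and it determines the primitive cycle $c$ to which $U$ belongs. So the thick subcategory $\U$ meets only finitely many factors of $\cS^f$. By Lemma \ref{lem:sub}, it suffices to prove that $\D_i/\D_{i-1}\simeq\U$.

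For $M\in\D_i$, write $FM=M^{\rm top}\oplus M'$, where $M'\in\Add\T'$ and $M^{\rm top}$ collects the indecomposable summands outside $\T'$. We claim that $M^{\rm top}$ is a finite sum. We may take $M=pA$. By $(*)$, a walk indexing a summand of $M^{\rm top}$ ends by running around a cycle whose vertices have complexity $i$. It meets no other cycle earlier, since $\cx(pA)\leq i$. There are only finitely many such walks, which proves the claim. If $p$ itself lies on a cycle of complexity $i$, there is exactly one. Hence $M(U)^{\rm top}=U$ for every indecomposable $U\in\U$.

Let $\pi$ be the functor of Lemma \ref{lem:local} for $\T'$. We obtain a triangle functor
$$G=\pi F\colon\D_i\longrightarrow\U,\qquad GM=\pi(M^{\rm top}).$$
Its kernel is $\D_{i-1}$ by Proposition \ref{prop:thick}. So it induces $\overline G\colon\D_i/\D_{i-1}\to\U$, which reflects isomorphisms.

Call $N\in\D_i$ \emph{good} if $N^{\rm top}\in\U$. In that case $GN\simeq N^{\rm top}$. Sums of the modules $M(U)$ show that every object of $\U$ is the image of a good object. Let $N$ be good and $M\in\D_i$. By adjunction, any morphism $GM\to GN$ is $\pi\phi$ for some $\phi\colon M^{\rm top}\to N^{\rm top}$. Theorem \ref{thm:density}(2), applied after a common shift, gives $f\colon M\to N$ with $Ff=\phi\oplus\phi'$. Then $Gf=\pi\phi$.

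In particular, for any $M$ we can lift an isomorphism $GM\simeq GN$ with $N$ good. So every object of the quotient is isomorphic to a good one, and $\overline G$ is full and dense.

For faithfulness, suppose that $\overline Gf=0$, and let $g$ be the morphism following $f$ in a triangle. Then $\overline Gg$ is a split monomorphism. So is $g$, because $\overline G$ is full and reflects isomorphisms. Thus $f=0$.

For (2), assume by induction that $\N_{i-1}\subseteq\D_{i-1}$. If $\N_i\not\subseteq\D_i$, then $\N_i$ contains some $pA$ of complexity greater than $i$. By $(**)$, this object decomposes into arbitrarily many nonzero summands in $\N_i/\N_{i-1}$. This contradicts Hom-finiteness.

The final assertion follows, because $A/\operatorname{rad}A$ generates $\D$ as a thick subcategory.
\end{proof}

\subsection{Hom-finite singularity categories}
We can now say precisely for which monomial algebras the conclusion of \cite[Corollary 3.11]{CY} holds with a finite dimensional algebra.

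\begin{thm}\label{thm:finite}
For a monomial algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item $\Dsg(A)$ is Hom-finite;
\item $\Dsg(A)$ is Krull--Schmidt;
\item the simple $A$-modules have bounded Betti numbers;
\item the recurrent components of $\Sigma$ are oriented cycles, and no walk joins two of them;
\item $A$ is singularly equivalent to a finite dimensional Gorenstein algebra;
\item there is a homomorphism $A\to A'$ to a self-injective Nakayama algebra such that $A'$ is a projective left $A$-module and $-\otimes_AA'$ induces a triangle equivalence $\Dsg(A)\simeq\smod A'$.
\end{enumerate}
In this case only finitely many primitive cycles satisfy $m_c\geq2$, and $A'$ can be taken Morita equivalent to $\prod_{m_c\geq2}B(n_c,m_c)$.
\end{thm}

\begin{proof}
Each of (3) and (4) says that $\D=\D_1$. By $(**)$, this follows from (1), and also from (2). Clearly (6) implies (5). For a Gorenstein algebra, the singularity category is the stable category of Gorenstein projective modules \cite[Theorem 4.4.1]{Buc}. So (5) implies (1) and (2).

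Assume that $\D=\D_1$. In the proof of Theorem \ref{thm:layers} with $i=1$, we have $\T'=0$ and $\U=\T=\cS^f$. Hence only finitely many $c$ satisfy $m_c\geq2$. Let $B$ be the product of the corresponding $B_c$, and $T$ the sum of the corresponding $T_c$. The same proof shows that $-\otimes_AT$ induces an equivalence $\D\simeq\smod B$.

It remains to replace $T$ by a finite dimensional bimodule. Put $\Lambda=A^{\rm op}\otimes_kB$. The simple left $\Lambda$-modules have the form $S\otimes_kS'$, with $S$ a simple right $A$-module and $S'$ a simple left $B$-module. Since $T$ is projective over $A$, we have
$$\operatorname{Tor}^\Lambda_1(T,S\otimes_kS')\simeq\operatorname{Tor}_1^B(S\otimes_AT,S').$$
This space is finite dimensional, because $S\otimes_AT$ is stably isomorphic to a finite dimensional module. So in a minimal projective presentation $P_1\to P_0\to T\to0$ over $\Lambda$, the module $P_1$ is finitely generated. Its image lies in a finitely generated summand of $P_0$. Thus $T=T_0\oplus P$, with $T_0$ finite dimensional and $P$ a projective bimodule.

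Tensoring with a projective bimodule produces only projective $B$-modules. Hence $T'=T_0\oplus(A\otimes_kB)$ induces the same equivalence as $T$. It is projective over $A$ and is a progenerator over $B$. Put $A'=\End_B(T')\simeq T'\otimes_B\Hom_B(T',B)$. This is a projective left $A$-module, and $-\otimes_AA'$ is the composite of $-\otimes_AT'$ with a Morita equivalence. This proves (6).
\end{proof}

The cycles with $m_c\geq2$ are found by multiplying the paths along each oriented cycle of $\Sigma$ and taking the primitive root. So the Morita class of $A'$ is computed from the relations in finitely many steps.

\subsection{Algebras with at most three simples}
The retractions of \cite{CY} remove simple modules of projective dimension at most one. They do not suffice for Theorem \ref{thm:finite}, as the first algebra below shows.

\begin{exm}
Let $Q$ have arrows $a\colon1\to2$, $a'\colon2\to1$, $b\colon2\to3$ and $b'\colon3\to2$.

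For $I=(aa',a'a,bb',b'b)$, the cycles of $\Sigma$ are $a\rightleftarrows a'$ and $b\rightleftarrows b'$, and no walk joins them. So $A'$ is Morita equivalent to $B(2,2)\times B(2,2)$, in agreement with \cite{Kal}. It has more simple modules than $A$. Every simple $A$-module has infinite projective dimension, so $A$ has no retraction in the sense of \cite{CY}.

For $I=(aa'a,a'aa',a'ab,bb',b'b)$, the cycles of $\Sigma$ are $a\to a'a\to a'\to aa'\to a$ and $b\rightleftarrows b'$, and the first reaches the second. Here $\D=\D_2$ is not Hom-finite, and its layers are $\D_1\simeq\smod B(2,2)$ and $\D_2/\D_1\simeq\smod B(2,3)$.
\end{exm}

A \emph{truncated path algebra} has the form $k\Gamma/J^m$, where $\Gamma$ is a finite quiver, $J$ is the arrow ideal and $m\geq2$. The non-semisimple algebras $B(n,m)$ are those for which $\Gamma$ is an oriented cycle. One might hope to remove the growth condition from the last assertion of Theorem \ref{thm:layers} by allowing singularity categories of all truncated path algebras as quotients. By \cite{Ch18} this works for quadratic relations. It fails in general.

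\begin{prop}\label{prop:counter}
Let $Q$ have a loop $a$ at $1$ and arrows $b\colon1\to2$ and $b'\colon2\to1$, and let $I=(a^3,a^2b,abb',b'a,b'b)$. Then $\D$ has no nonzero proper thick subcategory, and it is not triangle equivalent to the singularity category of any truncated path algebra.
\end{prop}

\begin{proof}
In $\Sigma$, the successors of $a$ are $a^2$, $ab$ and $bb'$. The only successor of $ab$ is $b'$. Each of $a^2$, $bb'$ and $b'$ has successors $a$ and $b$, and $bA$ is projective. So the five vertices other than $b$ form a strongly connected component with cycles of lengths $2$ and $3$. Any two of them are therefore joined by walks of every large length. By (\ref{eq:walks}), we have $\add M=\D\neq0$ for every nonzero $M\in\D$. This proves the first assertion.

Suppose that $\D\simeq\Dsg(R)$ with $R=k\Gamma/J^m$. For $R$, every integer is regular on every cycle, and $m_c=m$. Put $S=R/\operatorname{rad}R$, which is nonzero in $\Dsg(R)$. By Lemma \ref{lem:bimodule} and Theorem \ref{thm:density}(1), $FS$ is a nonzero sum of simple modules. Then $F(S[-1])$ is a nonzero sum of uniserial modules of length $m-1$. Since $S[-1]\in\add S$, we get $m=2$. Now all syzygies over $R$ are semisimple, so every morphism $f$ of $\Dsg(R)$ satisfies $f=fgf$ for some $g$.

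For $A$, the loop $a$ has $B_a=B(1,3)$. The canonical map $\phi\colon[1,2)\to[0,2)$ is stably nonzero. By Theorem \ref{thm:density}(2), there is a morphism $f$ in $\D$ with $Ff=\phi\oplus\phi'$. An equation $f=fgf$ would give $\phi=\phi\psi\phi$ for some $\psi$. Then $[1,2)$ would be a summand of the indecomposable object $[0,2)$, a contradiction.
\end{proof}

\end{document}
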